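\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\Amp}{\operatorname{Amp}}
\newcommand{\ve}{\varepsilon}
\numberwithin{equation}{section}

\title[An integral formula for the $L^p$ metric]{An integral formula for the $L^p$ metric of a big cohomology class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\theta$ represent a big cohomology class on a compact K\"ahler manifold $X$. We express the distance $d_p$ on $\Ec^p(X,\theta)$ as an integral of Monge-Amp\`ere energies of rooftop envelopes. This gives a short proof of the theorem of Di Nezza and Lu that, for big and nef classes, $(\Ec^p(X,\theta),d_p)$ is a complete geodesic metric space.
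\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Canonical K\"ahler metrics minimize energy functionals, and the search for them calls for complete spaces of potentials. Chen \cite{Chen} proved that Mabuchi's Riemannian structure \cite{Mab} on the space of K\"ahler potentials induces a distance. Darvas \cite{Dar17,Dar15} introduced its $L^p$ analogues $d_p$ and identified the completions with the energy classes $\Ec^p$ of Guedj and Zeriahi \cite{GZ07}. These spaces underlie the existence results of \cite{DR17,CC2}. The theory was carried over to big and semipositive classes in \cite{DarIMRN,DG} and, for $p=1$, to big classes in \cite{DDL3}. Di Nezza and Lu \cite{DL} treated big and nef classes, for all $p\geq1$, by approximation with K\"ahler classes. Later Xia \cite{Xia} constructed a locally complete metric in big classes as a length metric. Gupta \cite{Gup} obtained a complete geodesic one by applying the theorem of \cite{DL} on a sequence of modifications of $X$.

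In this note we prove the theorem of Di Nezza and Lu by writing the distance down explicitly. Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n$, and let $\theta$ be a smooth closed real $(1,1)$-form with big cohomology class. Let $E$ be the Monge-Amp\`ere energy and $P$ the rooftop envelope. For $u,v\in\Ec^1(X,\theta)$ and $\tau\geq0$ put
\begin{equation}\label{eq:defD}
\delta(u,v):=E(u)-E(P(u,v)),\qquad D_\tau(u,v):=\delta(u,v+\tau)+\delta(v,u+\tau).
\end{equation}
Set $\rho_1:=D_0$ and, for $p>1$,
\begin{equation}\label{eq:defrho}
\rho_p(u,v)^p:=p(p-1)\int_0^\infty\tau^{p-2}D_\tau(u,v)\,d\tau .
\end{equation}

\begin{mainthm}
Let $p\geq1$. Then $(\Ec^p(X,\theta),\rho_p)$ is a complete metric space, in which weak geodesics are metric geodesics. If $\{\theta\}$ is also nef, then the limits defining the distance $d_p$ of \cite{DL} exist and $d_p=\rho_p$. In particular $(\Ec^p(X,\theta),d_p)$ is a complete geodesic metric space.
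\end{mainthm}

The definition of $d_p$ is recalled in Section \ref{sec:defdp}. One should think of $\delta(u,v)$ as $\int(u-v)_+$ and of $D_\tau(u,v)$ as $\int(|u-v|-\tau)_+$. We prove two inequalities for $\delta$: a triangle inequality, and convexity along weak geodesics. Both pass to $\rho_p$ by the same change of variable in \eqref{eq:defrho}, and completeness passes from $\delta$ to $\rho_p$ by Fatou's lemma.

The proof does not invoke the regularity of envelopes, the convergence of time derivatives of geodesics, or the quasi-triangle inequality and convergence theorems for the functional $I_p$, on which \cite{DL} relies. It quotes only the basic properties of $E$ and $P$ listed in Section \ref{sec:prelim}, none of which involves $p$. The case $p=1$ is proved along the way. Darvas's K\"ahler theory enters only at the end, to recognize $\rho_p$ as $d_p$, which is defined in terms of that theory.

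To our knowledge \eqref{eq:defrho} has not been used to construct the metric before, but its ingredients have a history. The formula $d_1=D_0$ is due to Darvas \cite{Dar15}, and Darvas, Di Nezza and Lu \cite{DDL3} took it as the definition of $d_1$ in big classes. Their paper is the closest in method to this one. The envelopes $P(u,v+\tau)$ are used in \cite{Dar17,Dar15} to describe the level sets of the initial speed of a geodesic. Chen and Maclean \cite{CM} recover the relative spectrum of two norms from volumes of truncations, which is an algebraic counterpart of \eqref{eq:defrho}. Passing from $L^1$ and $L^\infty$ to $L^p$ through $\int(|f|-\tau)_+$ is classical in real interpolation \cite[Chapter 7]{BL}. Other borrowed arguments are credited where they occur.

\medskip
\paragraph{\bf Organization of the note.} Section \ref{sec:prelim} states the results that we quote. Section \ref{sec:main} proves the Main Theorem. Nefness is used only in Section \ref{sec:compare}.

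\section{Preliminaries}\label{sec:prelim}

\subsection{Quasi-plurisubharmonic functions}
We write $\PSH(X,\theta)$ for the set of $\theta$-psh functions not identically $-\infty$, and $\theta_u:=\theta+dd^cu$. For $f$ upper semicontinuous, $P_\theta(f)$ is the largest $\theta$-psh function below $f$, when there is one. We put $P(u,v):=P_\theta(\min(u,v))$ and $V_\theta:=P_\theta(0)$. Every $u\in\PSH(X,\theta)$ satisfies $u\leq V_\theta+\sup_Xu$. If also $u\geq V_\theta-C$ for some constant $C$, then $u$ has \emph{minimal singularities}. This is the case for $P_\theta(f)$ when $f$ is continuous. Such potentials are locally bounded on the ample locus $\Amp(\theta)$, a non-empty Zariski open set \cite{Bou04}.

We shall use the following standard fact: \emph{an increasing sequence $v_j\in\PSH(X,\theta)$ is uniformly bounded above, unless it tends to $+\infty$ outside a pluripolar set.} Indeed, suppose that $s_j:=\sup_Xv_j\geq2^j$ after extraction. The functions $v_j-s_j$ are bounded in $L^1$ \cite[Proposition 2.7]{GZ05}, so $\sum_j2^{-j}(v_j-s_j)$ is quasi-psh. It equals $-\infty$ wherever $\lim_jv_j<+\infty$.

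\subsection{The energy classes}
Products of currents are the non-pluripolar products of \cite{BEGZ}. They put no mass on pluripolar sets, and we disregard such sets in integrands. A product of $n$ currents $\theta_{u_i}$ with minimal singularities has total mass $\vol(\theta)>0$, and the volume depends continuously on the class \cite{Bou02,BEGZ}. Set $\MA(u):=\theta_u^n/\vol(\theta)$. The class $\Ec^p=\Ec^p(X,\theta)$ consists of the $u\in\PSH(X,\theta)$ such that $\MA(u)$ is a probability measure and $u-V_\theta\in L^p(\MA(u))$. Note that $\Ec^p\subset\Ec^1$.

On potentials with minimal singularities, the Monge-Amp\`ere energy is determined by $E(V_\theta)=0$ and
\begin{equation}\label{eq:cocycle}
E(u)-E(v)=\frac{1}{(n+1)\vol(\theta)}\sum_{k=0}^n\int_X(u-v)\,\theta_u^k\wedge\theta_v^{n-k}.
\end{equation}
In general $E(u):=\lim_kE(\max(u,V_\theta-k))$. The functional $E$ is non-decreasing, satisfies $E(u+c)=E(u)+c$, is continuous along decreasing sequences, and is finite exactly on $\Ec^1$. For $u,v\in\Ec^1$ we have
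\begin{gather}
\int_X(u-v)\MA(u)\leq E(u)-E(v)\leq\int_X(u-v)\MA(v),\label{eq:concave}\\
\int_X(u-v)\MA(v)\leq(n+1)\,(E(u)-E(v))\quad\text{if }v\leq u.\label{eq:reverse}
\end{gather}
See \cite[Section 2]{BEGZ} and \cite[Section 2.1]{DDL3} for these facts. The domination principle \cite[Proposition 2.4]{DDL1} says that $u\leq v$ holds everywhere if it holds $\MA(v)$-almost everywhere. Together with \eqref{eq:reverse} it gives
\begin{equation}\label{eq:strict}
v\leq u\ \text{ and }\ E(v)=E(u)\quad\Longrightarrow\quad v=u .
\end{equation}
Finally, if $u,v\in\Ec^1$ then $P(u,v)\in\Ec^1$ \cite[Theorem 2.10]{DDL1}, and by \cite[Lemma 3.7]{DDL2}
\begin{equation}\label{eq:contact}
\MA(P(u,v))\leq\mathbf 1_{\{P(u,v)=u\}}\MA(u)+\mathbf 1_{\{P(u,v)=v\}}\MA(v).
\end{equation}

\subsection{Weak geodesics}\label{sec:geod}
A curve $(v_t)_{0<t<1}$ in $\PSH(X,\theta)$ is a \emph{subgeodesic} if $(x,z)\mapsto v_{\operatorname{Re}z}(x)$ is psh with respect to the pull-back of $\theta$ to $X\times\{0<\operatorname{Re}z<1\}$. The \emph{weak geodesic} $(u_t)$ joining $u_0,u_1\in\Ec^1$ is the largest subgeodesic with $\limsup_{t\to i}u_t\leq u_i$ for $i=0,1$; see \cite{Ber,DDL1}. It satisfies
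\[
P(u_0,u_1)\leq u_t\leq(1-t)u_0+tu_1 .
\]
Hence it stays in $\Ec^1$, and it is constant if $u_0=u_1$. By definition it increases with its endpoints, and $u_t+(1-t)a+tb$ is the weak geodesic joining $u_0+a$ to $u_1+b$, for $a,b\in\RR$. Moreover,
\begin{equation}\label{eq:affine}
E(u_t)=(1-t)E(u_0)+tE(u_1).
\end{equation}
For endpoints with minimal singularities this is \cite[Theorem 3.12]{DDL1}. The general case follows because the weak geodesics with endpoints $\max(u_i,V_\theta-k)$ decrease to $(u_t)$.

For $0<t\leq1$, \emph{the curve $r\mapsto u_{rt}$ is the weak geodesic joining $u_0$ to $u_t$}. Indeed, it lies below that geodesic, and it has the same energy by \eqref{eq:affine}, so \eqref{eq:strict} applies.

\subsection{The distance $d_p$ in K\"ahler and in nef classes}\label{sec:defdp}
Suppose that $\theta$ is a K\"ahler form. On smooth K\"ahler potentials, $d_p$ is the length distance of the Finsler norm $\xi\mapsto\|\xi\|_{L^p(\MA(u))}$. For two such potentials $u_0,u_1$, joined by the weak geodesic $(u_t)$, Darvas proved \cite[Theorem 1 and Corollary 4.14]{Dar15} that
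\begin{equation}\label{eq:darvas}
\begin{aligned}
d_p(u_0,u_1)^p&=\int_X|\dot u_0|^p\MA(u_0)\qquad(p\geq1),\\
d_1(u_0,u_1)&=E(u_0)+E(u_1)-2E(P(u_0,u_1)).
\end{aligned}
\end{equation}
One extends $d_p$ to $\Ec^p$ by taking limits along decreasing sequences of smooth K\"ahler potentials. If only the class $\{\theta\}$ is K\"ahler, one picks a K\"ahler form $\theta+dd^c\psi$ and transports its distance by $u\mapsto u-\psi$.

Now let $\{\theta\}$ be big and nef, so that $\omega_\ve:=\theta+\ve\omega$ has K\"ahler class for $\ve>0$. Let $\Hc_\theta$ be the set of envelopes $P_\theta(f)$, where $f$ is continuous and $dd^cf\leq C\omega$ for some $C$. Di Nezza and Lu define
\begin{equation}\label{eq:defdp}
d_p(P_\theta(f),P_\theta(g)):=\lim_{\ve\to0}d_{p,\omega_\ve}(P_{\omega_\ve}(f),P_{\omega_\ve}(g))
\end{equation}
on $\Hc_\theta$. For $u,v\in\Ec^p$ they set $d_p(u,v):=\lim_jd_p(u_j,v_j)$, where $u_j,v_j\in\Hc_\theta$ decrease to $u,v$. Such sequences exist: take $u_j=P_\theta(f_j)$ with $f_j$ smooth and decreasing to $u$. We do not assume that either limit exists.

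\section{The metric space $(\Ec^p(X,\theta),\rho_p)$}\label{sec:main}

\subsection{The functional $\delta$}
By \eqref{eq:defD} and \eqref{eq:strict}, $\delta(u,v)\geq0$, with equality if and only if $u\leq v$. Also, $\delta(u,v)$ is non-increasing in $v$ and is unchanged when the same constant is added to $u$ and $v$.

The next lemma contains the triangle inequality for $d_1$, first proved in big classes in \cite{DDL3} by differentiating the energy of an envelope. We replace the derivative by a Riemann sum.

\begin{lemma}\label{lem:delta}
Let $u,u',v,w\in\Ec^1$. Then
\begin{itemize}
\item[(i)] $\int_X(u-v)_+\MA(u)\leq\delta(u,v)\leq\int_X(u-v)_+\MA(v)$;
\item[(ii)] $\delta(u,v)\leq\delta(u',v)$ if $u\leq u'$;
\item[(iii)] $\delta(u,w)\leq\delta(u,v)+\delta(v,w)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $\varphi=P(u,v)$. By \eqref{eq:concave},
\[
\int_X(u-\varphi)\MA(u)\leq\delta(u,v)\leq\int_X(u-\varphi)\MA(\varphi).
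\]
Use $u-\varphi\geq(u-v)_+$ on the left and \eqref{eq:contact} on the right.

(ii) Fix $N\geq1$. Put $h=u'-u$, $u_k=u+kh/N\in\Ec^1$ and $\varphi_k=P(u_k,v)$, for $0\leq k\leq N$. The non-negative function $\varphi_{k+1}-\varphi_k$ vanishes on $\{\varphi_k=v\}$ and is at most $h/N$ on $\{\varphi_k=u_k\}$. So \eqref{eq:concave} and \eqref{eq:contact} give
\[
E(\varphi_{k+1})-E(\varphi_k)\leq\int_X(\varphi_{k+1}-\varphi_k)\MA(\varphi_k)\leq\frac1N\int_Xh\MA(u_k).
\]
For $k\geq1$ the last term is at most $E(u_k)-E(u_{k-1})$, again by \eqref{eq:concave}. Summing over $0\leq k<N$ and using $u_{N-1}\leq u'$, we get
\[
E(P(u',v))-E(P(u,v))\leq\frac1N\int_Xh\MA(u)+E(u')-E(u).
\]
The integral is finite by \eqref{eq:reverse}. Let $N\to\infty$.

(iii) Put $\varphi=P(u,v)$. Since $P(\varphi,w)\leq P(u,w)$ and $\varphi\leq v$, part (ii) gives
\[
\delta(u,w)\leq E(u)-E(P(\varphi,w))=\delta(u,v)+\delta(\varphi,w)\leq\delta(u,v)+\delta(v,w).\qedhere
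\]
\end{proof}

\subsection{The distance $\rho_p$}
Let $m_p$ be the measure $p(p-1)\tau^{p-2}d\tau$ on $[0,\infty)$ if $p>1$, and the unit mass at $0$ if $p=1$. For a Borel function $\phi\geq0$ on $[0,\infty)$ put $N_p(\phi):=(\int\phi\,dm_p)^{1/p}$. For every $p\geq1$, $\rho_p(u,v)\in[0,\infty]$ is then $N_p$ of the non-increasing function $\tau\mapsto D_\tau(u,v)$. We need only two properties of $m_p$: for $s\geq0$ and $\lambda>0$,
\begin{equation}\label{eq:mp}
\int(s-\tau)_+\,dm_p(\tau)=s^p,\qquad\int\phi(\lambda\tau)\,dm_p(\tau)=\lambda^{1-p}\int\phi\,dm_p .
\end{equation}

\begin{lemma}\label{lem:mink}
Let $\alpha,\beta>0$, and let $\phi,\phi_0,\phi_1\geq0$ be Borel functions such that $\phi(\alpha a+\beta b)\leq\alpha\phi_0(a)+\beta\phi_1(b)$ for all $a,b\geq0$. Then
\[
N_p(\phi)\leq\alpha N_p(\phi_0)+\beta N_p(\phi_1).
\]
\end{lemma}

\begin{proof}
We may assume that the right side is finite. Let $A>N_p(\phi_0)$, $B>N_p(\phi_1)$ and $C=\alpha A+\beta B$. Take $a=A\tau/C$ and $b=B\tau/C$, and integrate in $\tau$. By \eqref{eq:mp},
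\[
N_p(\phi)^p\leq\alpha(A/C)^{1-p}A^p+\beta(B/C)^{1-p}B^p=C^p.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:metric}
The function $\rho_p$ is a distance on $\Ec^1$ with values in $[0,\infty]$, and $\rho_p\geq\delta$. If $v\leq u$ then
\begin{equation}\label{eq:twosided}
2^{-n-p}\int_X(u-v)^p\MA(v)\leq\rho_p(u,v)^p\leq\int_X(u-v)^p\MA(v).
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] $\Ec^p=\{u\in\Ec^1 \mid \rho_p(u,V_\theta)<\infty\}$, so $\rho_p$ is a finite distance on $\Ec^p$;
\item[(ii)] if $u_j\in\Ec^p$ decreases to $u\in\Ec^p$, then $\rho_p(u_j,u)\to0$.
\end{itemize}
\end{prop}

\begin{proof}
Clearly $\rho_p$ is symmetric and $\rho_p(u,u)=0$. For $a,b\geq0$, Lemma \ref{lem:delta}(iii) gives
\begin{align*}
\delta(u,w+a+b)&\leq\delta(u,v+a)+\delta(v,w+b),\\
\delta(w,u+a+b)&\leq\delta(w,v+b)+\delta(v,u+a).
\end{align*}
Adding these, we obtain
\begin{equation}\label{eq:triD}
D_{a+b}(u,w)\leq D_a(u,v)+D_b(v,w).
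\end{equation}
The triangle inequality for $\rho_p$ is now Lemma \ref{lem:mink} with $\alpha=\beta=1$.

Next, $\delta(u,v)\leq\delta(u,v+\tau)+\delta(v+\tau,v)=\delta(u,v+\tau)+\tau$. Hence $D_\tau(u,v)\geq(\delta(u,v)-\tau)_+$, and $\rho_p\geq\delta$ by \eqref{eq:mp}. In particular $\rho_p(u,v)=0$ forces $u\leq v$ and $v\leq u$.

Let $v\leq u$, so that $D_\tau(u,v)=\delta(u,v+\tau)$. As in \cite{Dar15}, consider the midpoint $w=(u+v)/2$. It satisfies $v\leq w\leq u$ and $\MA(w)\geq2^{-n}\MA(v)$. By Lemma \ref{lem:delta}(i) and (ii),
\begin{align*}
2^{-n}\int_X\Big(\frac{u-v}2-\tau\Big)_+\MA(v)&\leq\delta(w,v+\tau)\\
&\leq\delta(u,v+\tau)\leq\int_X(u-v-\tau)_+\MA(v).
\end{align*}
Integration against $m_p$ gives \eqref{eq:twosided}.

Let $u\in\Ec^1$ and $c=\sup_Xu$, so that $u\leq V_\theta+c$. By \eqref{eq:twosided}, $\rho_p(V_\theta,V_\theta+c)$ is finite, and $\rho_p(u,V_\theta+c)$ is finite exactly when $u\in\Ec^p$. This proves (i). For (ii), we have $\rho_p(u_j,u)^p\leq\int_X(u_j-u)^p\MA(u)$. This tends to $0$ by dominated convergence, since $0\leq u_j-u\leq V_\theta+\sup_Xu_1-u$.
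\end{proof}

\subsection{Completeness and geodesics}
We construct the limit of a Cauchy sequence from iterated rooftop envelopes, as in \cite{Dar17,DDL3,DL}. Here the construction only needs estimates on $E$.

\begin{theorem}\label{thm:complete}
The metric space $(\Ec^p,\rho_p)$ is complete.
\end{theorem}

\begin{proof}
It suffices to find a limit for a sequence $u_j\in\Ec^p$ with $\rho_p(u_j,u_{j+1})\leq2^{-j}$. Both $\delta(u_j,u_{j+1})$ and $\delta(u_{j+1},u_j)$ are at most $2^{-j}$. Their difference is $E(u_j)-E(u_{j+1})$, so $E(u_j)$ has a finite limit $\ell$.

For $k\geq j$ let $v_{j,k}\in\Ec^1$ be the largest $\theta$-psh function below $u_j,\dots,u_k$. For $k>j$ we have $v_{j,k}=P(u_j,v_{j+1,k})$, so Lemma \ref{lem:delta}(iii) gives
\[
E(u_j)-E(v_{j,k})=\delta(u_j,v_{j+1,k})\leq2^{-j}+E(u_{j+1})-E(v_{j+1,k}).
\]
As $v_{k,k}=u_k$, it follows that $E(u_j)-E(v_{j,k})\leq2^{1-j}$. Since $\sup_Xv_{j,k}\geq E(v_{j,k})$, the decreasing limit $v_j:=\lim_kv_{j,k}$ is not identically $-\infty$. Thus $v_j\in\Ec^1$, $v_j\leq u_j$, and $E(v_j)\to\ell$.

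The sequence $v_j$ increases to some function $v$. By \eqref{eq:reverse} and monotone convergence,
\begin{equation}\label{eq:tail}
\int_X(v-v_j)\MA(v_j)\leq(n+1)(\ell-E(v_j)).
\end{equation}
So $v<+\infty$ on a non-pluripolar set, and the $v_j$ are uniformly bounded above. The upper semicontinuous regularization $u$ of $v$ therefore lies in $\Ec^1$, and it equals $v$ outside a pluripolar set \cite{BT}. By \eqref{eq:concave} and \eqref{eq:tail}, $E(u)-E(v_j)\to0$. Since $v_j\leq P(u_j,u)$, we get
\[
D_0(u_j,u)\leq E(u_j)+E(u)-2E(v_j)\longrightarrow0 .
\]
By \eqref{eq:triD}, $D_\tau(u_j,u)\leq\liminf_kD_\tau(u_j,u_k)$ for all $\tau\geq0$. Fatou's lemma yields
\[
\rho_p(u_j,u)\leq\liminf_k\rho_p(u_j,u_k)\leq2^{1-j}.
\]
Hence $u\in\Ec^p$ by Proposition \ref{prop:metric}(i), and $u_j\to u$.
\end{proof}

We deduce the geodesic property from Busemann convexity. For $d_p$ this convexity is known: see \cite{BDL} for $p=1$ and \cite{CC3} for all $p$ in the K\"ahler case, and \cite{GupRays} for big classes. The first step below follows the argument of \cite{BDL}.

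\begin{theorem}\label{thm:geodesic}
Let $(u_t)$ and $(v_t)$ be weak geodesics with endpoints in $\Ec^p$. Then
\begin{equation}\label{eq:busemann}
\rho_p(u_t,v_t)\leq(1-t)\rho_p(u_0,v_0)+t\rho_p(u_1,v_1).
\end{equation}
Moreover $u_t\in\Ec^p$, and $\rho_p(u_s,u_t)=|t-s|\,\rho_p(u_0,u_1)$ for all $s,t\in[0,1]$.
\end{theorem}

\begin{proof}
Let $(w_t)$ be the weak geodesic joining $P(u_0,v_0)$ to $P(u_1,v_1)$. Then $w_t\leq P(u_t,v_t)$, so by \eqref{eq:affine}
\[
\delta(u_t,v_t)\leq E(u_t)-E(w_t)=(1-t)\delta(u_0,v_0)+t\delta(u_1,v_1).
\]
Apply this with $v_t+(1-t)a+tb$ in place of $v_t$, exchange the roles of $u$ and $v$, and add. We obtain
\[
D_{(1-t)a+tb}(u_t,v_t)\leq(1-t)D_a(u_0,v_0)+tD_b(u_1,v_1),\qquad a,b\geq0,
\]
and Lemma \ref{lem:mink} gives \eqref{eq:busemann}.

Put $L=\rho_p(u_0,u_1)$. Taking for $(v_t)$ the constant geodesics $u_0$ and $u_1$, we find
\[
\rho_p(u_0,u_t)\leq tL,\qquad\rho_p(u_t,u_1)\leq(1-t)L .
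\]
In particular $u_t\in\Ec^p$. For $s<t$, the second inequality applied to the weak geodesic $r\mapsto u_{rt}$ gives $\rho_p(u_s,u_t)\leq(1-s/t)\rho_p(u_0,u_t)\leq(t-s)L$. Therefore
\[
L\leq\rho_p(u_0,u_s)+\rho_p(u_s,u_t)+\rho_p(u_t,u_1)\leq sL+(t-s)L+(1-t)L=L,
\]
and equality holds in each term.
\end{proof}

\subsection{Identification with $d_p$}\label{sec:compare}

\begin{lemma}\label{lem:kahler}
If $\{\theta\}$ is a K\"ahler class, then $d_p=\rho_p$ on $\Ec^p$.
\end{lemma}

\begin{proof}
Changing the representative of the class translates all potentials by one smooth function. This preserves rooftop envelopes and, by \eqref{eq:cocycle}, differences of energies. So we may assume that $\theta$ is a K\"ahler form. By Proposition \ref{prop:metric}(ii) it suffices to treat smooth K\"ahler potentials $u_0,u_1$.

The weak geodesic joining $u_0$ to $u_1\pm\tau$ is $u_t\pm t\tau$. The two formulas for $d_1$ in \eqref{eq:darvas} thus give, for $\tau\geq0$,
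\begin{align*}
2D_\tau(u_0,u_1)+2\tau&=d_1(u_0,u_1+\tau)+d_1(u_0,u_1-\tau)\\
&=\int_X\big(|\dot u_0+\tau|+|\dot u_0-\tau|\big)\MA(u_0).
\end{align*}
Since $|s+\tau|+|s-\tau|=2(|s|-\tau)_++2\tau$, this says that
\[
D_\tau(u_0,u_1)=\int_X(|\dot u_0|-\tau)_+\MA(u_0).
\]
Integrating against $m_p$, we get $\rho_p(u_0,u_1)^p=\int_X|\dot u_0|^p\MA(u_0)=d_p(u_0,u_1)^p$.
\end{proof}

\begin{prop}\label{prop:nef}
If $\{\theta\}$ is big and nef, then the limits defining $d_p$ exist, and $d_p=\rho_p$ on $\Ec^p$.
\end{prop}

\begin{proof}
Put $\omega_0=\theta$. For $\ve\geq0$, write $E^\ve$, $\delta^\ve$, $D^\ve_\tau$ for the functionals attached to $\omega_\ve$. For a continuous function $f$, write $f_\ve:=P_{\omega_\ve}(f)$. As $\ve$ decreases to $0$, $f_\ve$ decreases to a $\theta$-psh function lying between $f_0$ and $f$, that is, to $f_0$.

We claim that, for continuous $f$ and $h$,
\begin{equation}\label{eq:Econv}
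E^\ve(f_\ve)-E^\ve(h_\ve)\longrightarrow E^0(f_0)-E^0(h_0).
\end{equation}
By \eqref{eq:cocycle} the left side equals $\int(f_\ve-h_\ve)\,d\mu_\ve$, where
\[
\mu_\ve:=\frac1{(n+1)\vol(\omega_\ve)}\sum_{k=0}^n(\omega_\ve+dd^cf_\ve)^k\wedge(\omega_\ve+dd^ch_\ve)^{n-k}.
\]
For every $\ve\geq0$ this is a probability measure carried by $\Omega:=\Amp(\theta)$. On $\Omega$ the functions $f_0,h_0$ are locally bounded, and $|f_\ve-h_\ve|\leq M:=\sup_X|f-h|$. We have $\vol(\omega_\ve)\to\vol(\theta)$. So, by the Bedford-Taylor theorem for decreasing sequences \cite{BT}, the positive measures $(M\pm(f_\ve-h_\ve))\mu_\ve$ converge weakly on $\Omega$ to $(M\pm(f_0-h_0))\mu_0$. Total mass on an open set is lower semicontinuous under weak convergence, whence
\[
\liminf_{\ve\to0}\Big(M\pm\int(f_\ve-h_\ve)\,d\mu_\ve\Big)\geq M\pm\int(f_0-h_0)\,d\mu_0 .
\]
The two signs together give \eqref{eq:Econv}.

Now let $f,g$ be continuous, let $\tau\geq0$, and take $h=\min(f,g+\tau)$. Then $h_\ve=P_{\omega_\ve}(\min(f_\ve,g_\ve+\tau))$, so the left side of \eqref{eq:Econv} is $\delta^\ve(f_\ve,g_\ve+\tau)$. Exchanging $f$ and $g$ and adding, we find $D^\ve_\tau(f_\ve,g_\ve)\to D^0_\tau(f_0,g_0)$. By Lemma \ref{lem:delta}(i),
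\[
D^\ve_\tau(f_\ve,g_\ve)\leq2\big(\sup\nolimits_X|f-g|-\tau\big)_+,
\]
and this bound is $m_p$-integrable. Lemma \ref{lem:kahler} and dominated convergence give
\[
d_{p,\omega_\ve}(f_\ve,g_\ve)^p=\int D^\ve_\tau(f_\ve,g_\ve)\,dm_p(\tau)\longrightarrow\rho_p(f_0,g_0)^p .
\]
Thus the limit \eqref{eq:defdp} exists, and $d_p=\rho_p$ on $\Hc_\theta$. Finally, if $u_j,v_j\in\Hc_\theta$ decrease to $u,v\in\Ec^p$, then $d_p(u_j,v_j)=\rho_p(u_j,v_j)\to\rho_p(u,v)$ by Proposition \ref{prop:metric}(ii).
\end{proof}

Proposition \ref{prop:metric}, Theorems \ref{thm:complete} and \ref{thm:geodesic}, and Proposition \ref{prop:nef} together prove the Main Theorem. By Proposition \ref{prop:metric}(ii), $\Hc_\theta$ is dense in $\Ec^p$, so $(\Ec^p,d_p)$ is also the completion of $(\Hc_\theta,d_p)$.

\begin{remark}
The Pythagorean formula can be read off from the definition. If $\varphi=P(u,v)$ and $\tau\geq0$, then $P(u,\varphi+\tau)=P(u,v+\tau)$, so $D_\tau(u,\varphi)=\delta(u,v+\tau)$. Hence $D_\tau(u,v)=D_\tau(u,\varphi)+D_\tau(v,\varphi)$, and $\rho_p(u,v)^p=\rho_p(u,\varphi)^p+\rho_p(v,\varphi)^p$.
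\end{remark}

\begin{remark}
Let $\{\theta\}$ be big, with $\vol(\theta)=1$. Gupta's metric satisfies the first formula of \eqref{eq:darvas} on envelopes of smooth functions, and it is continuous along decreasing sequences \cite[Theorem 4.7 and Lemma 5.2]{Gup}. For $p=1$ it agrees with the metric $D_0$ of \cite{DDL3}. The proof of Lemma \ref{lem:kahler} therefore shows that it too coincides with $\rho_p$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BT} E.~Bedford and B.~A. Taylor, {\em A new capacity for plurisubharmonic functions}, Acta Math. 149 (1982), 1--40.

\bibitem{BL} J.~Bergh and J.~L\"ofstr\"om, {\em Interpolation spaces. An introduction}, Grundlehren Math. Wiss. 223, Springer, 1976.

\bibitem{BDL} R.~J. Berman, T.~Darvas, and C.~H. Lu, {\em Convexity of the extended K-energy and the large time behavior of the weak Calabi flow}, Geom. Topol. 21 (2017), 2945--2988.

\bibitem{Ber} B.~Berndtsson, {\em A Brunn-Minkowski type inequality for Fano manifolds and some uniqueness theorems in K\"ahler geometry}, Invent. Math. 200 (2015), 149--200.

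\bibitem{Bou02} S.~Boucksom, {\em On the volume of a line bundle}, Internat. J. Math. 13 (2002), 1043--1063.

\bibitem{Bou04} S.~Boucksom, {\em Divisorial Zariski decompositions on compact complex manifolds}, Ann. Sci. \'Ecole Norm. Sup. (4) 37 (2004), 45--76.

\bibitem{BEGZ} S.~Boucksom, P.~Eyssidieux, V.~Guedj, and A.~Zeriahi, {\em Monge-Amp\`ere equations in big cohomology classes}, Acta Math. 205 (2010), 199--262.

\bibitem{CM} H.~Chen and C.~Maclean, {\em Distribution of logarithmic spectra of the equilibrium energy}, Manuscripta Math. 146 (2015), 365--394.

\bibitem{Chen} X.~Chen, {\em The space of K\"ahler metrics}, J. Differential Geom. 56 (2000), 189--234.

\bibitem{CC2} X.~Chen and J.~Cheng, {\em On the constant scalar curvature K\"ahler metrics (II): existence results}, J. Amer. Math. Soc. 34 (2021), 937--1009.

\bibitem{CC3} X.~Chen and J.~Cheng, {\em On the constant scalar curvature K\"ahler metrics, general automorphism group}, arXiv:1801.05907.

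\bibitem{Dar15} T.~Darvas, {\em The Mabuchi geometry of finite energy classes}, Adv. Math. 285 (2015), 182--219.

\bibitem{Dar17} T.~Darvas, {\em The Mabuchi completion of the space of K\"ahler potentials}, Amer. J. Math. 139 (2017), 1275--1313.

\bibitem{DarIMRN} T.~Darvas, {\em Metric geometry of normal K\"ahler spaces, energy properness, and existence of canonical metrics}, Int. Math. Res. Not. (2017), 6752--6777.

\bibitem{DDL1} T.~Darvas, E.~Di~Nezza, and C.~H. Lu, {\em On the singularity type of full mass currents in big cohomology classes}, Compos. Math. 154 (2018), 380--409.

\bibitem{DDL2} T.~Darvas, E.~Di~Nezza, and C.~H. Lu, {\em Monotonicity of nonpluripolar products and complex Monge-Amp\`ere equations with prescribed singularity}, Anal. PDE 11 (2018), 2049--2087.

\bibitem{DDL3} T.~Darvas, E.~Di~Nezza, and C.~H. Lu, {\em $L^1$ metric geometry of big cohomology classes}, Ann. Inst. Fourier 68 (2018), 3053--3086.

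\bibitem{DR17} T.~Darvas and Y.~A. Rubinstein, {\em Tian's properness conjectures and Finsler geometry of the space of K\"ahler metrics}, J. Amer. Math. Soc. 30 (2017), 347--387.

\bibitem{DG} E.~Di~Nezza and V.~Guedj, {\em Geometry and topology of the space of K\"ahler metrics on singular varieties}, Compos. Math. 154 (2018), 1593--1632.

\bibitem{DL} E.~Di~Nezza and C.~H. Lu, {\em $L^p$ metric geometry of big and nef cohomology classes}, Acta Math. Vietnam. 45 (2020), 53--69; arXiv:1808.06308.

\bibitem{GZ05} V.~Guedj and A.~Zeriahi, {\em Intrinsic capacities on compact K\"ahler manifolds}, J. Geom. Anal. 15 (2005), 607--639.

\bibitem{GZ07} V.~Guedj and A.~Zeriahi, {\em The weighted Monge-Amp\`ere energy of quasiplurisubharmonic functions}, J. Funct. Anal. 250 (2007), 442--482.

\bibitem{Gup} P.~Gupta, {\em Complete geodesic metrics in big classes}, Trans. Amer. Math. Soc. 378 (2025), 4129--4172.

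\bibitem{GupRays} P.~Gupta, {\em Finite energy geodesic rays in big cohomology classes}, arXiv:2406.07669.

\bibitem{Mab} T.~Mabuchi, {\em Some symplectic geometry on compact K\"ahler manifolds. I}, Osaka J. Math. 24 (1987), 227--252.

\bibitem{Xia} M.~Xia, {\em Mabuchi geometry of big cohomology classes with prescribed singularities}, arXiv:1907.07234.

\end{thebibliography}

\end{document}
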